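\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}^3}
\newcommand{\Id}{\mathbb{I}_3}
\newcommand{\Tb}{\overline{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bes}{\dot B^0_{\infty,\infty}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Breakdown of degenerate compressible flows]{Shear alone controls the breakdown of regular solutions for 3D degenerate compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
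We study the three-dimensional isentropic compressible Navier--Stokes equations with viscosities proportional to $\rho^\delta$. For $0<\delta<1$ and far field vacuum, S.~Zhu proved that a regular solution persists while the deformation tensor $D(u)$ stays in $L^1_tL^\infty_x$ and $\nabla\rho^{\delta-1}$ stays in $L^\infty_tL^6_x$. We remove the condition on the density and weaken the one on the velocity: it suffices that the trace-free part of $D(u)$ stay in $L^1_t\Bes$. We also obtain lower bounds for the rate of divergence, in frequency and in time, with a leading constant independent of the data. On the torus the same results hold for every $\delta\ge0$, without the Bresch--Desjardins relation. There we show in addition that $\nabla\log\rho$ must become unbounded in $L^q$ for every $q>3$. The main step is an a priori bound that is polynomial in $\exp\int_0^t\|\nabla u\|_{L^\infty}\dd s$, obtained from weighted nonlocal effective velocities.
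\end{abstract}

\subjclass[2020]{35Q30, 35B44, 76N06, 76N10}
\keywords{Compressible Navier--Stokes equations, degenerate viscosity, far field vacuum, effective velocity, breakdown}

\maketitle
\tableofcontents

\section{Introduction}

A viscous isentropic gas in $\Omega=\R^3$ or $\Omega=\TT=\R^3/\mathbb Z^3$, with density $\rho$ and velocity $u$, obeys
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\[2pt]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\dv\big(2\mu(\rho)D(u)+\lambda(\rho)\dv u\,\Id\big),
\end{cases}
\end{equation}
where $D(u)=\frac12(\nabla u+(\nabla u)^\top)$. We take the power laws
\begin{equation}\label{laws}
P=A\rho^\gamma,\qquad \mu(\rho)=\alpha\rho^\delta,\qquad \lambda(\rho)=\beta\rho^\delta,
\end{equation}
and always assume
\begin{equation}\label{par}
A>0,\qquad \gamma>1,\qquad \delta\ge0,\qquad \alpha>0,\qquad \nu:=2\alpha+\beta>0.
\end{equation}
Two problems with initial data $(\rho_0,u_0)$, $\rho_0>0$, are considered:
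\begin{itemize}
\item the Cauchy problem in $\R^3$, with $(\rho,u)\to(0,0)$ as $|x|\to\infty$;
\item the periodic problem in $\TT$.
\end{itemize}
The laws \eqref{laws} come from kinetic theory. It gives viscosities that are powers of the temperature, and hence powers of the density in an isentropic flow \cite{CC,LXY}.

We write $|f|_p=\|f\|_{L^p(\Omega)}$, $\|f\|_s=\|f\|_{H^s(\Omega)}$, $\int f=\int_\Omega f\dd x$, $(\nabla u)_{ij}=\partial_ju_i$, and
\begin{gather*}
D^1=\{f\in L^6:\nabla f\in L^2\},\qquad D^2=\{f\in L^1_{loc}:\nabla^2f\in L^2\},\\
Q(u)=2\alpha D(u)+\beta\dv u\,\Id,\qquad Lu=-\dv Q(u)=-\alpha\Delta u-(\alpha+\beta)\nabla\dv u.
\end{gather*}
The \emph{shear} is the trace-free part of the deformation tensor,
$$
D_0(u)=D(u)-\tfrac13\dv u\,\Id .
$$
We fix a homogeneous Littlewood--Paley decomposition $(\Delta_j)_{j\in\mathbb Z}$, which also acts on periodic functions, and set $\|f\|_{\Bes}=\sup_j|\Delta_jf|_\infty$. Recall the strict inclusions $L^\infty\subset BMO\subset\Bes$.

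Which quantities must become infinite when a smooth solution ceases to exist? For the incompressible Euler equations, Beale--Kato--Majda \cite{BKM} showed that the $L^1_tL^\infty_x$ norm of the vorticity does. Ponce \cite{Po} obtained the same for $D(u)$, and Kozono--Ogawa--Taniuchi \cite{KOT} and Planchon \cite{Pl} passed to Besov norms. For \eqref{ns} with $\delta=0$, Huang--Li--Xin \cite{HLX1} proved Ponce's criterion; criteria involving $\dv u$ or the upper bound of $\rho$ can be found in \cite{HLX2,SWZ}.

When $\delta>0$, the momentum equation contains the product of $\nabla\rho$ and $D(u)$, and the criteria known to us ask for more. Away from vacuum, Cai--Sun \cite{CS} assume $\nabla u\in L^2_tL^\infty_x$; see also Zhong \cite{Zho}. On the torus, Zhu \cite{Zhu} assumes $D(u)\in L^2_tL^\infty_x$ together with the Bresch--Desjardins (BD) relation $\lambda=2(\rho\mu'-\mu)$. With far field vacuum, Zhu \cite{Zhu} adds a bound on the density gradient to Ponce's condition. So does the recent criterion of Li--L\"u--Yuan \cite{LLY} in exterior domains, which contains the norm of $\nabla\rho^{(\delta-1)/2}$ in $L^\infty_tD^1$. Singularities do occur: Chen--Liu--Zhu \cite{CLZ} construct implosions without vacuum, in $\R^3$ and on the torus, for a range of exponents $\delta\in(0,\frac12)$.

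\subsection{Cauchy problem with far field vacuum}
Let $\Omega=\R^3$ and
\begin{equation}\label{parR}
0<\delta<1,\qquad \alpha+\beta\ge0 .
\end{equation}
We work in the solution class of \cite{XZ,Zhu}.

\begin{definition}\label{def}
A distributional solution $(\rho,u)$ of the Cauchy problem is regular on $[0,T]$ if $\rho>0$ and
\begin{align*}
&\rho^{\gamma-1}\in C([0,T];H^3),\qquad \nabla\rho^{\delta-1}\in L^\infty([0,T];L^\infty\cap D^2),\\
&u\in C([0,T];H^3)\cap L^2([0,T];H^4),\qquad u_t\in C([0,T];H^1)\cap L^2([0,T];D^2),\\
&\rho^{\frac{\delta-1}2}\nabla u\in C([0,T];L^2),\qquad \rho^{\frac{\delta-1}2}\nabla u_t\in L^\infty([0,T];L^2),\\
&\rho^{\delta-1}\nabla u\in L^\infty([0,T];D^1),\qquad \rho^{\delta-1}\nabla^2u\in C([0,T];H^1)\cap L^2([0,T];D^2).
\end{align*}
\end{definition}

Part (i) below is due to Xin--Zhu \cite{XZ} and is stated as in \cite[Theorem 1.1]{Zhu}. Part (ii) is from \cite[Theorem 1.2]{Zhu}.

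\begin{theorem}[\cite{XZ,Zhu}]\label{known}
Assume \eqref{par}--\eqref{parR} and
\begin{equation}\label{data}
\begin{gathered}
\rho_0>0,\quad(\rho_0^{\gamma-1},u_0)\in H^3,\quad \nabla\rho_0^{\delta-1}\in D^1\cap D^2,\quad \nabla\rho_0^{\frac{\delta-1}2}\in L^4,\\
\rho_0^{\frac{\delta-1}2}\nabla u_0,\quad \rho_0^{\delta-1}Lu_0,\quad \rho_0^{\frac{\delta-1}2}\nabla\big(\rho_0^{\delta-1}Lu_0\big)\ \in L^2 .
\end{gathered}
\end{equation}
\begin{enumerate}
\item[(i)] There is a maximal time $\Tb\in(0,\infty]$ such that the Cauchy problem has a unique regular solution on $[0,T]$ for each $T<\Tb$.
\item[(ii)] If $\Tb<\infty$, then
\begin{equation}\label{zhu}
\sup_{0\le t<\Tb}|\nabla\rho^{\delta-1}(t)|_6+\int_0^{\Tb}|D(u)|_\infty\dd t=\infty .
\end{equation}
\end{enumerate}
\end{theorem}

Our main result deletes the first term of \eqref{zhu} and replaces the second by a weaker norm of the shear.

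\begin{theorem}\label{main}
Let $(\rho,u)$ be the solution in Theorem \ref{known}, and suppose $\Tb<\infty$. Then
\begin{equation}\label{c1}
\int_0^{\Tb}\|D_0(u)(t)\|_{\Bes}\dd t=\infty .
\end{equation}
In particular, $\int_0^{\Tb}|D(u)|_\infty\dd t=\infty$. Moreover,
\begin{align}
\sum_{|j|\le N}\int_0^{\Tb}|\Delta_jD_0(u)|_\infty\dd t&\ge c_*N-C_*&&\text{for all integers }N\ge1,\label{c2}\\
\int_0^t|\nabla u|_\infty\dd s&\ge c_*\log\frac1{\Tb-t}-C_*&&\text{for }0\le t<\Tb .\label{c3}
\end{align}
Here $c_*>0$ depends only on $(A,\gamma,\delta,\alpha,\beta)$, while $C_*$ depends also on $(\rho_0,u_0)$ and $\Tb$.
\end{theorem}

\begin{remark}
By the div--curl system, \eqref{c1} also shows that $\dv u$ and $\curl u$ cannot both lie in $L^1([0,\Tb);\Bes)$. Unlike Ponce's condition, finiteness of the integral in \eqref{c1} gives no direct control of $\int|\dv u|_\infty\dd t$. Thus even the upper bound of the density is a conclusion of the continuation principle.
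\end{remark}

\subsection{Periodic problem away from the vacuum}
Let $\Omega=\TT$, $\rho_0>0$ and $(\rho_0,u_0)\in H^3$. Under \eqref{par} alone, Lemma \ref{local} gives a unique solution on a maximal interval $[0,\Tb)$ such that, for every $T<\Tb$,
\begin{equation}\label{classT}
\rho>0,\qquad\rho\in C([0,T];H^3),\qquad u\in C([0,T];H^3)\cap L^2([0,T];H^4).
\end{equation}

\begin{theorem}\label{mainT}
Assume \eqref{par}. If the periodic solution has $\Tb<\infty$, then \eqref{c1}--\eqref{c3} hold.
\end{theorem}

On the torus the density, too, detects the singularity by itself.

\begin{theorem}\label{dens}
Under the assumptions of Theorem \ref{mainT},
$$
\limsup_{t\to\Tb}|\nabla\log\rho(t)|_q=\infty\qquad\text{for every }q>3 .
$$
\end{theorem}

\begin{remark}
Compared with \cite[Theorem 1.3]{Zhu}, Theorem \ref{mainT} drops the BD relation and the restriction $0<\delta<1$, lowers the time exponent from $2$ to $1$, and weakens the spatial norm. The logarithm in \eqref{c3} is the growth given by $|\nabla u|_\infty\sim(\Tb-t)^{-1}$, which is the scaling of the self-similar profiles in \cite{CLZ}. We do not know whether $\dv u$ alone controls the breakdown when $\delta>0$.
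\end{remark}

In \S2 we introduce the effective velocities and describe the strategy. The a priori estimates are proved in \S3, for both domains at once. Theorem \ref{main} is proved in \S4, and Theorems \ref{mainT}--\ref{dens} in \S5. The appendix collects standard tools.

\section{Reformulation and main strategy}

In \S\S2--3, $(\rho,u)$ is the solution of either problem on $[0,\Tb)$. The letters $C$ and $c$ denote positive constants that depend only on $(A,\gamma,\delta,\alpha,\beta)$, and on $q$ when that exponent is present. A constant $C_0$ may also depend on the initial data. We write $\dot f=f_t+u\cdot\nabla f$.

\subsection{Weighted variables}
Set
$$
\varphi=\rho^{1-\delta},\qquad g=A\gamma\rho^{\gamma-\delta},\qquad \psi=\varphi^{-1}\nabla\log\rho ,
$$
so that $\nabla\rho^{\delta-1}=(\delta-1)\psi$. Up to constant factors these are variables of \cite{Zhu}. Dividing the momentum equation by $\rho$ gives
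\begin{equation}\label{mom}
\dot u+\varphi^{-1}Lu=(\delta Q(u)-g\Id)\psi .
\end{equation}
The quadratic form of $L$ is
$$
\B(v)=\alpha|\nabla v|_2^2+(\alpha+\beta)|\dv v|_2^2=\alpha|\curl v|_2^2+\nu|\dv v|_2^2\ge c|\nabla v|_2^2 .
$$

Let $\G=\nabla\Delta^{-1}\dv$ be the projection onto gradients; on $\TT$ it annihilates constants. For
$$
(k,p)=(0,6)\quad\text{or}\quad(k,p)=(\tfrac12,4),
$$
define
\begin{equation}\label{vars}
m_k=\varphi^ku,\qquad \xi_k=\varphi^k\psi,\qquad w_k=\G m_k+\nu\xi_k .
\end{equation}
We call $w_k$ an effective velocity. Note that
\begin{equation}\label{gradw}
\nabla\varphi^{k-1}=(k-1)(1-\delta)\xi_k .
\end{equation}
We have $\xi_k=\nabla h(\rho)$ with $\rho h'(\rho)=\varphi^{k-1}$, and the material derivative of $h(\rho)$ is $-\varphi^{k-1}\dv u$. Taking its gradient gives the first of the following identities. The second comes from \eqref{mom} and $\dot\varphi=-(1-\delta)\varphi\dv u$:
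\begin{align}
\dot\xi_k&=-\nabla(\varphi^{k-1}\dv u)-(\nabla u)^\top\xi_k,\label{xi}\\
\dot m_k&=-\varphi^{k-1}Lu+(\delta Q(u)-g\Id)\xi_k-k(1-\delta)m_k\dv u .\label{m}
\end{align}

Let us check that these quantities are integrable enough for the estimates below. Fix $T<\Tb$. By Definition \ref{def}, or by \eqref{classT} and \eqref{mom}, the functions $\varphi$, $g$, $u$, $\nabla u$ and $\psi$ are bounded on $[0,T]\times\Omega$. Hence so are $\nabla\log\rho$ and $\partial_t\log\rho$. Also, $u$, $\nabla u$, $u_t$, $g$ and $\varphi^{-1}\nabla^2u$ lie in $L^\infty([0,T];L^2\cap L^6)$. Therefore
\begin{equation}\label{adm}
m_k,\ \nabla m_k,\ \partial_tm_k,\ g\xi_k,\ \nabla(\varphi^{k-1}\nabla u),\ \dot\xi_k\ \in L^\infty([0,T];L^2\cap L^6).
\end{equation}
Finally $\xi_k(0)\in L^p$, which in $\R^3$ is part of \eqref{data}. So the transport formula of Lemma \ref{transport} applies in $L^p$ to $m_k$, $\xi_k$ and $w_k$.

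\subsection{The equation for the effective velocity}
We need a commutator estimate of Calder\'on type, which for $\G$ has a short proof.

\begin{lemma}\label{comm}
If $u\in W^{1,\infty}$, $1<p<\infty$ and $m\in H^1\cap L^p$, then
$$
|u\cdot\nabla\G m-\G(u\cdot\nabla m)|_p\le C(p)|\nabla u|_\infty|m|_p .
$$
\end{lemma}

\begin{proof}
Put $v=\G m$ and $z=m-v$. Since $\curl v=0$ and $\dv z=0$,
$$
u\cdot\nabla v=\nabla(u\cdot v)-(\nabla u)^\top v,\qquad
u\cdot\nabla z=\curl(z\times u)+z\cdot\nabla u-z\dv u .
$$
The commutator therefore equals
$$
(I-\G)(u\cdot\nabla v)-\G(u\cdot\nabla z)=-(I-\G)\big((\nabla u)^\top v\big)-\G(z\cdot\nabla u-z\dv u),
$$
and $\G$ is bounded on $L^p$.
\end{proof}

\begin{lemma}\label{eff}
For both pairs $(k,p)$,
\begin{equation}\label{weq}
\dot w_k+\frac g\nu w_k=\frac g\nu\G m_k+R_k,\qquad |R_k|_p\le C|\nabla u|_\infty\big(|m_k|_p+|w_k|_p\big).
\end{equation}
Consequently,
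\begin{equation}\label{west}
\frac d{dt}|w_k|_p^p\le C|\nabla u|_\infty\big(|m_k|_p^p+|w_k|_p^p\big)+C|g\,\G m_k|_p|w_k|_p^{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
Insert $-Lu=\nu\nabla\dv u-\alpha\curl\curl u$ in \eqref{m}, and move $\varphi^{k-1}$ inside the outer derivatives by \eqref{gradw}. This gives
$$
\dot m_k=\nu\nabla(\varphi^{k-1}\dv u)-\alpha\curl(\varphi^{k-1}\curl u)-g\xi_k+r_k,
$$
with the pointwise bound $|r_k|\le C|\nabla u|(|m_k|+|\xi_k|)$. All terms lie in $L^2$ by \eqref{adm}. The first and third terms on the right are gradients, so $\G$ fixes them. The second is divergence free, so $\G$ annihilates it. Hence
$$
\G\dot m_k=\nu\nabla(\varphi^{k-1}\dv u)-g\xi_k+\G r_k .
$$
When we add $\nu$ times \eqref{xi}, the second derivatives of $u$ cancel:
$$
\dot w_k=-g\xi_k+\G r_k-\nu(\nabla u)^\top\xi_k+\big(u\cdot\nabla\G m_k-\G(u\cdot\nabla m_k)\big).
$$
Since $\nu\xi_k=w_k-\G m_k$, Lemma \ref{comm} yields \eqref{weq}. Then \eqref{west} follows from Lemma \ref{transport} and $g\ge0$.
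\end{proof}

\subsection{Main strategy}
Define
\begin{equation}\label{K}
a(t)=1+|\nabla u(t)|_\infty,\qquad K(t)=\exp\int_0^ta(s)\dd s .
\end{equation}
We aim to bound higher norms of the solution by a fixed \emph{power} of $K$. Once that is done, only $O(\log K)$ dyadic blocks contribute appreciably to $\int_0^t|\nabla u|_\infty\dd s$. If $K\to\infty$, each must then contribute a definite amount on average, which is \eqref{c2}.

The density varies along particle paths by factors as large as $K^C$. To get a power of $K$, we therefore cannot let any bound for the density enter the exponent in Gronwall's inequality. The functional
\begin{equation}\label{E}
E=1+\B(u)+|m_{1/2}|_4^4+|w_{1/2}|_4^4
\end{equation}
is chosen so that the weights match exactly: every viscous or convective error in $E'$ is at most $CaE$. The pressure terms do carry powers of $K$. A pointwise bound for $\sqrt\varphi\,u$, derived from the local balance of momentum, makes them sublinear in $E$.

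Several ingredients are classical. Adding a density gradient to the velocity is the idea behind the BD entropy \cite{BD}. For $\delta=0$ and $k=1$, \eqref{vars} would be the gradient of the quantity $\nu\log\rho+\Delta^{-1}\dv(\rho u)$ used by Lions \cite{Li} and Desjardins \cite{De}. The estimate of $\dot u$ in \S3.2 follows Hoff \cite{Ho}, and the frequency splitting in \S4 follows \cite{KOT,Pl}. What we add is the weighted form \eqref{vars}, which needs no relation between $\alpha,\beta,\delta$, and the closure of the estimate for \eqref{E}.

\section{Polynomial a priori estimates}

This section proves the following bound, with no assumption on the behavior of the solution near $\Tb$.

\begin{proposition}\label{poly}
There is $M\ge1$, depending only on $(A,\gamma,\delta,\alpha,\beta)$, such that for $0\le t<\Tb$,
$$
|u(t)|_6+|\nabla u(t)|_2+|\psi(t)|_6+\int_0^t\big(|\sqrt\varphi\,\dot u|_2^2+|\nabla\dot u|_2^2+|\nabla^2u|_6^2+a^2\big)\dd s\le C_0K(t)^M .
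$$
\end{proposition}

We let $\Pi$ stand for any function of the form $C_0K(t)^C$; it may change from line to line. Note that $K$ is increasing, $t\le K(t)$ and $\int_0^t\Pi a\dd s\le\Pi$. Differentiating $K^{-C}y$ shows that, for locally absolutely continuous $y\ge0$,
\begin{equation}\label{gron}
y(0)\le C_0\quad\text{and}\quad y'\le Cay+\Pi a\qquad\Longrightarrow\qquad y\le\Pi .
\end{equation}

\subsection{Lower order estimates}
Let $X(t,y)$ be the flow of $u$, with $X(0,y)=y$. The map $X(t,\cdot)$ and its inverse have Lipschitz constant at most $K(t)$. By the continuity equation,
\begin{equation}\label{rho}
K^{-C}\le\frac{\rho(t,X(t,y))}{\rho_0(y)}=\frac1{\det\nabla_yX(t,y)}\le K^C .
\end{equation}
Initially $\varphi\in L^\infty$ and $g=A\gamma\rho^{\gamma-1}\varphi\in L^2\cap L^\infty$. Hence
\begin{equation}\label{coef}
|\varphi|_\infty+|g|_2+|g|_\infty\le\Pi,\qquad\text{and on $\TT$ also}\quad|\varphi^{-1}|_\infty\le\Pi .
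\end{equation}

\begin{lemma}\label{point}
For $0\le t<\Tb$, one has $|\sqrt\varphi\,u|_\infty\le\Pi a$.
\end{lemma}

\begin{proof}
On $\TT$ the mean $\bar u=\int\rho u/\int\rho$ is conserved and $|u-\bar u|\le Ca$, so \eqref{coef} gives the claim.

In $\R^3$ we use local means. The function $\ell=\rho_0^{(\delta-1)/2}$ has a positive lower bound, and $\nabla\ell=(2\ell)^{-1}\nabla\rho_0^{\delta-1}$ is bounded. Fix $\epsilon\in(0,1)$ with $\epsilon|\nabla\ell|_\infty\le\frac12$. Given $y\in\R^3$, let $r=\epsilon\ell(y)$ and $B=B(y,r)$. Then
\begin{equation}\label{ball}
\tfrac12\ell(y)\le\ell\le\tfrac32\ell(y),\qquad C^{-1}\rho_0(y)\le\rho_0\le C\rho_0(y)\qquad\text{on }B .
\end{equation}
Choose $\chi_0\in C_c^\infty(B)$ with $0\le\chi_0\le1$, $\chi_0=1$ on $B(y,r/2)$ and $|\nabla\chi_0|\le4/r$. Let $\chi(t,\cdot)=\chi_0\circ X(t,\cdot)^{-1}$, so that $\dot\chi=0$ and $|\nabla\chi|\le4K/r$. The mass $\mathcal M=\int\rho\chi$ is constant in time, and by \eqref{ball},
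$$
\int_{X(t,B)}\rho\dd x=\int_B\rho_0\dd x\le C\mathcal M .
$$

The momentum equation can be written as
\begin{equation}\label{stress}
\rho\dot u=\dv\Sigma,\qquad \Sigma=\rho^\delta Q(u)-P\,\Id=\rho\varphi^{-1}\big(Q(u)-\gamma^{-1}g\,\Id\big).
\end{equation}
By \eqref{rho}--\eqref{ball}, $|\Sigma|\le\Pi a\,\ell(y)^2\rho$ on $X(t,B)$. Thus $\bar u(t)=\mathcal M^{-1}\int\rho u\chi$ satisfies
$$
|\bar u'(t)|=\mathcal M^{-1}\Big|\int\Sigma\nabla\chi\Big|\le\Pi a\,\frac{\ell(y)^2}r\le\Pi a\,\ell(y).
$$
Since $|\bar u(0)|\le|u_0|_\infty\le C_0\ell(y)$, we get $|\bar u(t)|\le\Pi\ell(y)$. The set $X(t,B)$ lies within distance $Kr$ of $X(t,y)$, so
$$
|u(t,X(t,y))|\le|\bar u(t)|+aKr\le\Pi a\,\ell(y).
$$
By \eqref{rho}, $\sqrt\varphi(t,X(t,y))\le K^C/\ell(y)$. None of the constants depends on $y$, and the lemma follows.
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{key}
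For $0\le t<\Tb$,
$$
E(t)+\int_0^t|\sqrt\varphi\,\dot u|_2^2\dd s\le\Pi .
$$
\end{lemma}

\begin{proof}
We omit the index $k=\frac12$. By \eqref{vars} and \eqref{E},
$$
|\nabla u|_2^2+|m|_4^4+|w|_4^4+|\xi|_4^4\le CE .
$$

First, multiply \eqref{mom} by $\sqrt\varphi$ and take the square of the $L^2$ norm:
$$
|\sqrt\varphi\,\dot u|_2^2+|\varphi^{-1/2}Lu|_2^2+\frac d{dt}\B(u)+2\int(u\cdot\nabla u)\cdot Lu=|(\delta Q(u)-g\Id)\xi|_2^2 .
$$
Integrate by parts in $\int(u\cdot\nabla u)\cdot Lu$. The terms that contain $\nabla^2u$ combine into $\frac12\int u\cdot\nabla\big(\alpha|\nabla u|^2+(\alpha+\beta)(\dv u)^2\big)$. After a second integration by parts, the whole integral is bounded by $C\int|\nabla u|^3$. Hence
\begin{equation}\label{e1}
\begin{split}
\frac d{dt}\B(u)+|\sqrt\varphi\,\dot u|_2^2
&\le Ca|\nabla u|_2\big(|\nabla u|_2+|\xi|_4^2\big)+C|g|_4^2|\xi|_4^2\\
&\le CaE+\Pi E^{1/2}.
\end{split}
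\end{equation}

Second, test \eqref{m} with $4|m|^2m$. Since $|\nabla\varphi||u|^3\le C|\xi||m|^3$, the viscous term obeys
\begin{align*}
\Big|\int\varphi^{-1/2}Lu\cdot|m|^2m\Big|
&=\Big|\int Q(u):\nabla\big(\varphi|u|^2u\big)\Big|\\
&\le Ca\int\big(|m|^2|\nabla u|+|\xi||m|^3\big)\le CaE .
\end{align*}
By Lemma \ref{point}, the pressure term obeys
$$
\int g|\xi||m|^3\le|g|_4|m|_\infty|\xi|_4|m|_4^2\le\Pi aE^{3/4}.
$$
The remaining terms are at most $Ca\int(|\xi||m|^3+|m|^4)$. Thus
\begin{equation}\label{e2}
\frac d{dt}|m|_4^4\le CaE+\Pi aE^{3/4}.
\end{equation}

Third, the boundedness of $\G$ on $L^8$ and Lemma \ref{point} give
$$
|g\,\G m|_4\le C|g|_8|m|_8\le\Pi|m|_4^{1/2}|m|_\infty^{1/2}\le\Pi aE^{1/8}.
$$
So \eqref{west} yields
\begin{equation}\label{e3}
\frac d{dt}|w|_4^4\le CaE+\Pi aE^{7/8}.
\end{equation}

Adding \eqref{e1}--\eqref{e3}, and using $a\ge1$ and $E\ge1$, we obtain
\begin{equation}\label{e4}
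E'+|\sqrt\varphi\,\dot u|_2^2\le CaE+\Pi aE^{7/8}.
\end{equation}
Now \eqref{gron} applies to $y=E^{1/8}$ and gives $E\le\Pi$. Integrating \eqref{e4} completes the proof.
\end{proof}

\begin{lemma}\label{psi}
For $0\le t<\Tb$, one has $|u|_6+|\psi|_6\le\Pi$.
\end{lemma}

\begin{proof}
In $\R^3$, $|u|_6\le C|\nabla u|_2\le\Pi$. On $\TT$, Sobolev's inequality has the extra term $C|u|_4\le\Pi|m_{1/2}|_4\le\Pi$. In both cases $|g\,\G u|_6\le\Pi$. Now use \eqref{west} with $(k,p)=(0,6)$ and Young's inequality:
$$
\frac d{dt}|w_0|_6^6\le Ca|w_0|_6^6+\Pi a .
$$
By \eqref{gron}, $|w_0|_6\le\Pi$. The bound for $\psi=\nu^{-1}(w_0-\G u)$ follows.
\end{proof}

\subsection{Higher order estimates}
We state the next lemma without reference to $K$, because it is also needed for Theorem \ref{dens}.

\begin{lemma}\label{hoff}
Let $3<q\le6$ and $T<\Tb$. Let $\Lambda\ge2$ be an upper bound for
$$
T,\qquad|(\sqrt\varphi\,\dot u)(0)|_2,\qquad\int_0^T|\sqrt\varphi\,\dot u|_2^2\dd t,
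$$
and for $|\varphi|_\infty$, $|g|_2$, $|g|_\infty$, $|\psi|_q$, $|\nabla u|_2$ on $[0,T]$. If $\Omega=\TT$, let it bound $|\varphi^{-1}|_\infty$ as well. Then
$$
\int_0^T\big(|\nabla\dot u|_2^2+|\nabla^2u|_q^2+|\nabla u|_\infty^2\big)\dd t\le\Lambda^C .
$$
\end{lemma}

\begin{proof}
Put $v=\dot u$, $Y=1+|\sqrt\varphi\,v|_2^2$ and $\sigma=3/q<1$. The inequalities of H\"older and Sobolev give
\begin{equation}\label{hs}
\big||\psi|z\big|_2\le\Lambda|z|_2^{1-\sigma}|z|_6^\sigma\quad(z\in L^2\cap L^6),\qquad |v|_6\le C|\nabla v|_2+\Lambda^CY^{1/2},
\end{equation}
where the last term is needed only on $\TT$. Apply Lemma \ref{ell} to
\begin{equation}\label{lame}
Lu=-\varphi v+\varphi(\delta Q(u)-g\Id)\psi .
\end{equation}
With \eqref{hs}, it gives $|\nabla^2u|_2\le\Lambda^C(Y^{1/2}+|\nabla^2u|_2^\sigma)$. Hence
\begin{equation}\label{h2}
|\nabla^2u|_2\le\Lambda^CY^{1/2}.
\end{equation}

Next, apply $f\mapsto f_t+\dv(fu)$ to each component of \eqref{stress}. In the sense of distributions,
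$$
\rho\dot v=\dv\big(\dot\Sigma+\Sigma\dv u-\Sigma(\nabla u)^\top\big).
$$
The material derivatives of $\nabla u$ and $\rho$ are $\nabla v-(\nabla u)^2$ and $-\rho\dv u$. So the matrix in parentheses equals $\rho^\delta(Q(v)+F)$, where each entry of $F$ is a linear combination, with constant coefficients, of products $\partial_iu_j\,\partial_lu_n$ and $g\,\partial_iu_j$. Dividing by $\rho^\delta$, we find
\begin{equation}\label{veq}
\varphi\dot v+Lv=\dv F+\delta\varphi(Q(v)+F)\psi,\qquad |F|\le C|\nabla u|(|\nabla u|+g).
\end{equation}
In both solution classes, $v\in C([0,T];H^1)\cap L^2([0,T];H^2)$ and $F\in L^\infty([0,T];H^1)$. Thus $\varphi\dot v\in L^2([0,T];L^2)$, and Lemma \ref{transport} applies to $\varphi|v|^2$ with $p=1$. Testing \eqref{veq} with $v$ gives
$$
\frac12Y'+\B(v)=\int\Big(\frac\delta2\varphi|v|^2\dv u-F:\nabla v+\delta\varphi\,v\cdot(Q(v)+F)\psi\Big).
$$
Therefore
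$$
Y'+c|\nabla v|_2^2\le C\Big(|\nabla u|_2|\sqrt\varphi\,v|_4^2+\big||\psi|\varphi v\big|_2^2+|F|_2^2\Big).
$$
By interpolation, \eqref{hs} and \eqref{h2},
\begin{gather*}
|\sqrt\varphi\,v|_4^2\le\Lambda^CY^{1/4}|v|_6^{3/2},\qquad
\big||\psi|\varphi v\big|_2^2\le\Lambda^CY^{1-\sigma}|v|_6^{2\sigma},\\
|F|_2^2\le C|\nabla u|_2|\nabla^2u|_2^3+\Lambda^C\le\Lambda^CY^{3/2}.
\end{gather*}
Young's inequality now gives, with a smaller $c$,
\begin{equation}\label{Y}
Y'+c|\nabla v|_2^2\le\Lambda^CY^{3/2}.
\end{equation}
In particular $(Y^{1/2})'\le\Lambda^CY$. Since $\int_0^TY\dd t\le2\Lambda$, direct integration shows that $Y\le\Lambda^C$. Then \eqref{Y} gives $\int_0^T|\nabla v|_2^2\dd t\le\Lambda^C$.

Finally, by \eqref{lame}, Lemma \ref{ell} and $|\varphi v|_q\le|\varphi v|_2+|\varphi v|_6$,
$$
|\nabla^2u|_q\le\Lambda^C\big(1+|\nabla v|_2+|\nabla u|_\infty\big),\qquad
|\nabla u|_\infty\le\Lambda^C|\nabla^2u|_q^{\frac{3q}{5q-6}}.
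$$
The last exponent is less than $1$. Hence $|\nabla^2u|_q+|\nabla u|_\infty\le\Lambda^C(1+|\nabla v|_2)$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poly}]
By \eqref{coef}, Lemmas \ref{key}--\ref{psi} and the monotonicity of $K$, Lemma \ref{hoff} applies with $q=6$, $T=t$ and $\Lambda=\Pi(t)$. These three lemmas together give all the asserted bounds.
\end{proof}

\section{Cauchy problem with far field vacuum}

\subsection{From the Lipschitz norm to the shear}
The following lemma holds in both domains.

\begin{lemma}\label{freq}
If $\Tb<\infty$ and $K(t)\to\infty$ as $t\to\Tb$, then \eqref{c1}--\eqref{c3} hold.
\end{lemma}

\begin{proof}
Write $\nabla u=\sum_j\Delta_j\nabla u$. Estimating the ranges $|j|\le N$, $j<-N$ and $j>N$ by the three bounds of Lemma \ref{LP}, we get
$$
|\nabla u|_\infty\le C\sum_{|j|\le N}|\Delta_jD_0(u)|_\infty+C2^{-N/2}\big(|\nabla u|_2+|\nabla^2u|_6\big).
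$$
Let $I_N$ be the left side of \eqref{c2}. Integration in time and Proposition \ref{poly} give
$$
\log K(t)\le\Tb+CI_N+C_0(1+\Tb)2^{-N/2}K(t)^M\qquad\text{for }0\le t<\Tb .
$$
The function $K$ is continuous, starts at $1$ and tends to infinity. So we may choose $t$ with $K(t)^M=2^{N/2}$, and then
$$
\frac{\log2}{2M}N\le CI_N+\Tb+C_0(1+\Tb).
$$
This is \eqref{c2}.

Suppose the integral in \eqref{c1} were finite. For each $t<\Tb$, Lemma \ref{LP} shows that $|\Delta_jD_0(u)(t)|_\infty\to0$ as $|j|\to\infty$. By dominated convergence, $\int_0^{\Tb}|\Delta_jD_0(u)|_\infty\dd t\to0$. Hence $I_N=o(N)$, contrary to \eqref{c2}. This proves \eqref{c1}.

Finally, given $t<\Tb$, choose $t'\in(t,\Tb)$ with $K(t')=eK(t)$. By the Cauchy--Schwarz inequality and Proposition \ref{poly},
$$
1=\Big(\int_t^{t'}a\dd s\Big)^2\le(\Tb-t)\,C_0e^MK(t)^M .
$$
Taking logarithms gives \eqref{c3}.
\end{proof}

\subsection{Contradiction argument}
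\begin{proof}[Proof of Theorem \ref{main}]
Suppose $K$ is bounded on $[0,\Tb)$. Then $\int_0^{\Tb}|D(u)|_\infty\dd t$ is finite. By Proposition \ref{poly}, $\nabla\rho^{\delta-1}=(\delta-1)\psi$ is bounded in $L^6$ up to $\Tb$. This contradicts \eqref{zhu}. Hence $K(t)\to\infty$, and Lemma \ref{freq} applies.
\end{proof}

\section{Periodic problem away from the vacuum}

In this section $\Omega=\TT$, only \eqref{par} is assumed, and $\Tb<\infty$. We write $\theta=\log\rho$, so that $\dot\theta=-\dv u$. The constants $C_*$, $C_i$, $c_i$ may depend on the solution and on $\Tb$, but not on $t\in[0,\Tb)$.

\subsection{Breakdown of the velocity}
Theorem \ref{mainT} follows from Lemma \ref{freq} and the next lemma.

\begin{lemma}\label{contT}
$K(t)\to\infty$ as $t\to\Tb$.
\end{lemma}

\begin{proof}
Suppose $K$ is bounded. By \eqref{rho} and Proposition \ref{poly},
$$
|\theta|_\infty+|\nabla\theta|_6+\|u\|_1\le C_*,\qquad b:=a+\|\dot u\|_1+|\nabla^2u|_6\in L^2(0,\Tb).
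$$

First, differentiate \eqref{lame}, in which $\varphi\psi=\nabla\theta$. Lemma \ref{ell} gives
\begin{align*}
|\nabla^3u|_2&\le C_*\Big(|\nabla\dot u|_2+|\nabla\theta|_6\big(|\dot u|_3+|\nabla^2u|_3+|\nabla\theta|_3\big)+a|\nabla^2\theta|_2\Big)\\
&\le C_*b\big(1+|\nabla^2\theta|_2\big).
\end{align*}
The $H^2$ energy estimate for $\dot\theta=-\dv u$ then reads
\begin{align*}
\frac d{dt}|\nabla^2\theta|_2^2&\le C|\nabla^2\theta|_2\big(a|\nabla^2\theta|_2+|\nabla^2u|_3|\nabla\theta|_6+|\nabla^3u|_2\big)\\
&\le C_*b\big(1+|\nabla^2\theta|_2^2\big).
\end{align*}
By Gronwall's inequality,
\begin{equation}\label{H2}
\sup_{t<\Tb}\big(\|\theta\|_2+\|\varphi^{-1}\|_2+\|g\|_2\big)+\int_0^{\Tb}\|u\|_3^2\dd t\le C_* .
\end{equation}

Second, let $Z=1+|\nabla^3\theta|_2^2+\sum_{|\zeta|=2}\B(\partial^\zeta u)$. Since $H^2$ is an algebra, \eqref{H2} implies $\|\theta\|_3^2+\|u\|_3^2+\|\psi\|_2^2\le C_*Z$. For $|\zeta|=2$, equation \eqref{mom} gives
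$$
\partial^\zeta u_t+\varphi^{-1}L\partial^\zeta u=\partial^\zeta\big((\delta Q(u)-g\Id)\psi-u\cdot\nabla u\big)-[\partial^\zeta,\varphi^{-1}]Lu .
$$
As $\nabla\varphi^{-1}=(\delta-1)\psi$, the $L^2$ norm of the commutator is at most
$$
C\big(|\psi|_\infty|\nabla^3u|_2+|\nabla\psi|_6|\nabla^2u|_3\big)\le C\|\psi\|_2\|u\|_3 .
$$
So the whole right side is bounded in $L^2$ by $C_*(1+\|u\|_3)Z^{1/2}$. Testing with $L\partial^\zeta u$ and using Lemma \ref{ell}, we obtain
$$
\frac d{dt}\sum_{|\zeta|=2}\B(\partial^\zeta u)+C_*^{-1}|\nabla^4u|_2^2\le C_*(1+\|u\|_3^2)Z .
$$
The $H^3$ estimate for the transport equation, justified as usual by mollification, is
$$
\frac d{dt}|\nabla^3\theta|_2^2\le C\|u\|_3\|\theta\|_3^2+C|\nabla^4u|_2|\nabla^3\theta|_2 .
$$
Together they give $Z'\le C_*(1+\|u\|_3^2)Z$, so $Z$ is bounded by \eqref{H2}.

Thus $\|(\rho,u)\|_3$ and $|\rho^{-1}|_\infty$ are bounded on $[0,\Tb)$. Lemma \ref{local}, applied at a time close to $\Tb$, extends the solution beyond $\Tb$. This is a contradiction.
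\end{proof}

\subsection{Breakdown of the density}
We couple the $H^1$ and $L^4$ estimates of $u$, as in \cite{HLX2} and \cite[\S5]{Zhu}. For large $\beta/\alpha$, the $L^4$ estimate leaves an uncontrolled multiple of $\int|u|^2(\dv u)^2$. We remove it by writing one factor $\dv u$ as $-\dot\theta$ and integrating by parts in time.

\begin{proof}[Proof of Theorem \ref{dens}]
Suppose $|\nabla\theta|_q\le C_*$ on $[0,\Tb)$. We may assume $3<q\le6$. By Morrey's inequality and conservation of mass, $\theta$ is bounded in $C^{1-3/q}(\TT)$. Hence $|\rho^{\pm1}|_\infty$ and $|\psi|_q$ are bounded. As in \eqref{hs}, whenever $|f|_q\le C_*$ and $\epsilon>0$,
\begin{equation}\label{form}
\int|f|^2|z|^2\le\epsilon|\nabla z|_2^2+C_*(\epsilon)|z|_2^2\qquad\text{for }z\in H^1 .
\end{equation}
Set
$$
U=\int\rho|u|^4,\qquad V=\int|u|^2|\nabla u|^2,\qquad J=\int|u|^2(\dv u)^2 .
$$

\textbf{Step 1.} Move $u\cdot\nabla u$ to the right side of \eqref{mom}, multiply by $\sqrt\varphi$, and take the square of the $L^2$ norm:
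$$
\frac d{dt}\B(u)+|\sqrt\varphi\,u_t|_2^2+|\varphi^{-1/2}Lu|_2^2\le C_*\Big(1+V+\int|\nabla\theta|^2|\nabla u|^2\Big).
$$
Use \eqref{form} with $z=\nabla u$, Lemma \ref{ell}, and $|\dot u|_2^2\le2|u_t|_2^2+2V$. The result is
\begin{equation}\label{d1}
\frac d{dt}\B(u)+c_1|\dot u|_2^2\le C_1V+C_*(1+\B(u)).
\end{equation}
Next, test \eqref{mom} with $4\rho|u|^2u$. Since $\nabla u:\nabla(|u|^2u)\ge|u|^2|\nabla u|^2$,
$$
U'+4\alpha\int\rho^\delta|u|^2|\nabla u|^2\le C_*\int\Big(|u|^2|\nabla u||\dv u|+|\nabla\theta||u|^3(1+|\nabla u|)\Big).
$$
Young's inequality and \eqref{form} with $z=|u|^2$ give
\begin{equation}\label{d2}
U'+c_2V\le C_2J+C_*(1+U).
\end{equation}
Let $\Phi=1+\B(u)+c_2^{-1}(C_1+1)U$. By \eqref{d1}--\eqref{d2},
\begin{equation}\label{d3}
\Phi'+c_3\big(|\dot u|_2^2+V\big)\le C_3J+C_*\Phi .
\end{equation}

\textbf{Step 2.} Let $\theta_r$ be the spatial mollification of $\theta$ at scale $r\in(0,1)$, and put $\eta=\theta-\theta_r$. Then
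$$
|\eta|_\infty\le C_*r^{1-3/q},\qquad|\nabla\eta|_q\le C_* .
$$
From $\partial_t\theta_r=-(u\cdot\nabla\theta+\dv u)_r$ we get the pointwise bound $|\dot\theta_r|\le C_*(r)(|u|+|u|_2)$, where $\dot\theta_r$ is the material derivative of $\theta_r$.

Define $\Gamma=\int\eta|u|^2\dv u$. We have $\dot\eta=-\dv u-\dot\theta_r$, and the material derivative of $\dv u$ is $\dv\dot u-\tr((\nabla u)^2)$. Therefore
\begin{align*}
J+\Gamma'={}&-\int\dot\theta_r|u|^2\dv u+\int\eta|u|^2\dv\dot u\\
&+\int\eta\Big(2(u\cdot\dot u)\dv u+|u|^2\big((\dv u)^2-\tr((\nabla u)^2)\big)\Big).
\end{align*}
Integrating by parts in the term with $\dv\dot u$, we find
$$
J+\Gamma'\le C_*(r)U^{1/2}V^{1/2}+\big||\nabla\eta||u|^2\big|_2|\dot u|_2+C|\eta|_\infty\big(|\dot u|_2^2+V\big).
$$
Also $|\Gamma|\le C_*|\eta|_\infty\Phi$. Fix $r$ small, and then apply Young's inequality and \eqref{form} with $f=\nabla\eta$, $z=|u|^2$. This gives
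$$
C_3|\Gamma|\le\tfrac12\Phi,\qquad C_3(J+\Gamma')\le\tfrac12c_3\big(|\dot u|_2^2+V\big)+C_*\Phi .
$$

\textbf{Step 3.} Combining this with \eqref{d3}, we obtain
$$
(\Phi+C_3\Gamma)'+\tfrac12c_3|\dot u|_2^2\le C_*(\Phi+C_3\Gamma).
$$
Hence $\sup_{t<\Tb}|\nabla u|_2$ and $\int_0^{\Tb}|\dot u|_2^2\dd t$ are finite. Lemma \ref{hoff} now applies with $\Lambda$ independent of $T<\Tb$, and shows that $K$ is bounded. This contradicts Lemma \ref{contT}.
\end{proof}

\appendix
\section{Some basic lemmas}

The first three lemmas hold for $\Omega=\R^3$ and $\Omega=\TT$. We begin with the Calder\'on--Zygmund and Gagliardo--Nirenberg inequalities. No lower order terms appear on $\TT$, because $\nabla u$ has mean zero.

\begin{lemma}\label{ell}
Let $1<p<\infty$ and $3<q\le6$. The operator $\G$ is bounded on $L^p$. If $\alpha,\nu>0$, then $|\nabla^2u|_p\le C(\alpha,\beta,p)|Lu|_p$ for $u\in W^{2,p}$. For $u\in H^3$,
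$$
|\nabla u|_6\le C|\nabla^2u|_2,\qquad|\nabla u|_\infty\le C|\nabla u|_2^{1-\vartheta}|\nabla^2u|_q^{\vartheta},\qquad\vartheta=\frac{3q}{5q-6}.
$$
\end{lemma}

\begin{lemma}\label{LP}
For $u\in H^3$ and $j\in\mathbb Z$,
$$
|\Delta_j\nabla u|_\infty\le C\min\big\{|\Delta_jD_0(u)|_\infty,\ 2^{3j/2}|\nabla u|_2,\ 2^{-j/2}|\nabla^2u|_6\big\}.
$$
\end{lemma}

\begin{proof}
The last two bounds are Bernstein's inequalities \cite[Chapter 2]{BCD}. For the first, note that $2\dv D_0(u)=\Delta u+\frac13\nabla\dv u$, and that the operator on the right is elliptic. So $\nabla u$ is obtained from $D_0(u)$ by a Fourier multiplier that is homogeneous of degree $0$ and smooth away from the origin. After a smooth cutoff to frequencies of size $2^j$, its kernel has $L^1(\R^3)$ norm independent of $j$.
\end{proof}

\begin{lemma}\label{transport}
Let $u\in C([0,T];H^3)$, $1\le p<\infty$ and $f\in W^{1,1}_{loc}([0,T]\times\Omega)$. If $f(0)\in L^p$ and $\dot f\in L^1([0,T];L^p)$, then $t\mapsto|f(t)|_p^p$ is finite and absolutely continuous, and
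$$
\frac d{dt}\int|f|^p=\int\big(p|f|^{p-2}f\cdot\dot f+|f|^p\dv u\big).
$$
\end{lemma}

\begin{proof}
The flow $X$ is a $C^1$ diffeomorphism. Its Jacobian $\mathcal J$ is bounded above and below, and $\mathcal J_t=\mathcal J\,(\dv u)\circ X$. Since $\partial_t(f\circ X)=\dot f\circ X$, we have $f\circ X\in W^{1,1}([0,T];L^p)$. Now differentiate $\int|f|^p=\int|f\circ X|^p\mathcal J$.
\end{proof}

The last lemma is the classical local theory for symmetric hyperbolic--parabolic systems; see \cite{Ka,Na}.

\begin{lemma}\label{local}
Assume \eqref{par}, and let $(\rho_0,u_0)\in H^3(\TT)$ with $\min\rho_0>0$. Then the periodic problem has a unique solution in the class \eqref{classT} for some $T>0$. The time $T$ can be chosen in terms of the parameters and an upper bound for $\|(\rho_0,u_0)\|_3+|\rho_0^{-1}|_\infty$.
\end{lemma}

\end{document}
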